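\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mass}{\mathfrak{m}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We study stationary waves $u=f e^{-|z|^2/2}$ of the cubic lowest Landau level equation. G\'erard, Germain and Thomann proved that the entire function $f$ has order at most $1.226\ldots$, and left open whether it can grow faster than an exponential. We show that $f$ is always of exponential type, and that the number $N(R)$ of its zeros in a disc of radius $R$ is either bounded or comparable to $R$. For local minimizers of the energy of a fast rotating Bose--Einstein condensate of large radius $\rho$, the type is $\rho+O(\log\rho)$, and $N(R)\asymp\rho R$ for all $R\geq\rho$, with absolute constants. This determines the order of magnitude of the number of ``invisible'' vortices.\par
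The proofs treat $u$ as an eigenfunction of a localization operator. The tools are a convolution relation in which the symbol may be translated, and a reverse estimate based on Wiener's lemma.
\end{abstract}

\title[Stationary waves in the lowest Landau level]{Decay and Zeros for Stationary Waves in the Lowest Landau Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The lowest Landau level is the standard setting for Bose--Einstein condensates in fast rotation, see \cite{AB,ABD,ABN1,GGT,Nier}. In this regime the wave function is a Gaussian times an entire function, whose zeros are the vortices of the condensate. The relevant space is the Bargmann--Fock space
$$\cE=\{u(z)=f(z)e^{-|z|^2/2}:\ f\ \mbox{entire}\}\cap L^2(\bC),$$
and the orthogonal projection onto $\cE$ is
\begin{equation}\label{Pi}
\Pi v(z)=\frac1\pi\int_{\bC}e^{z\bar w-|z|^2/2-|w|^2/2}\,v(w)\,dA(w).
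\end{equation}
Set $\Lambda u=zf'(z)e^{-|z|^2/2}$. A \emph{stationary wave} is a non-zero $u\in\cE$ such that
\begin{equation}\label{SW}
\lambda u+\mu\Lambda u=\Pi(|u|^2u)
\end{equation}
for some $\lambda,\mu\in\bR$. These are the profiles of those solutions to $i\partial_tu=\Pi(|u|^2u)$ which evolve by rotations of the phase and of the plane. The main examples are the minimizers, at fixed mass $\mass=\|u\|_2^2$, of the energy
\begin{equation}\label{energy}
E(u)=\int_\bC\Big(|z|^2|u|^2+\frac12|u|^4\Big)\,dA .
\end{equation}
They satisfy \eqref{SW} with $\mu=-1$ and $\lambda=\rho^2$, where $\rho>0$ plays the role of the radius of the atomic cloud. Fast rotation corresponds to large $\mass$.

Numerical minimizers show a triangular lattice of vortices, of density $1/\pi$, inside the cloud. Outside, where $|u|$ is tiny, there is a strongly distorted pattern of ``invisible'' vortices \cite{ABD,ABN2}. The energy and the profile of the cloud were determined by Nguyen and Rougerie \cite{NR}; see also \cite{DS} for recent work on this limit and on the Abrikosov constant. As pointed out in \cite{NR}, locating the vortices is harder, since it requires control of $\log|u|$. Aftalion, Blanc and Nier \cite{ABN1} proved that in fast rotation a minimizer has infinitely many zeros. G\'erard, Germain and Thomann \cite{GGT} classified the stationary waves with finitely many zeros, and deduced that every local minimizer with $\mass>128\pi/5$ has infinitely many; see also \cite{Schwinte}.

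Let $N(R)$ be the number of zeros of $u$ in $|z|\le R$, with multiplicity. To our knowledge, the best general estimates are those of \cite[Theorem 1.3]{GGT}, extended to coupled equations in \cite[Appendix A]{Thomann}:
\begin{equation}\label{GGTbound}
|f(z)|\le C_\eta e^{|z|^\eta},\quad N(R)=o(R^\eta),\qquad \eta>\Big(\frac12+\frac{\log2}{2\log3}\Big)^{-1}=1.226\ldots
\end{equation}
The explicit solutions in \cite[Appendix A]{GGT} include functions of exponential type vanishing on an arithmetic progression. The authors report that they found no solution of faster growth, and they single out the location of the zeros of minimizers as a question of interest. We are not aware of any lower bound for the rate at which $N(R)$ tends to infinity.

Our aim is to obtain the true decay of $u$ and the true order of $N(R)$. For general stationary waves the answer reads as follows (cf. Theorems \ref{decay} and \ref{zeros}).

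\begin{theorem}\label{A}
Let $u=fe^{-|z|^2/2}$ be a stationary wave. Then $f$ is of exponential type. Moreover, either $f$ has finitely many zeros, or
$$0<\liminf_{R\to\infty}\frac{N(R)}R\le\limsup_{R\to\infty}\frac{N(R)}R<\infty .$$
\end{theorem}

By the examples just recalled, the first assertion is optimal. For minimizers we obtain estimates which are uniform in the mass. We write $\tau(f)=\limsup_{|z|\to\infty}|z|^{-1}\log|f(z)|$ for the exponential type of $f$.

\begin{theorem}\label{B}
There is an absolute constant $C$ with the following property. Let $u=fe^{-|z|^2/2}$ be a local minimizer of \eqref{energy} with mass $\mass\ge C$. Then $C^{-1}\mass^{1/4}\le\rho\le C\mass^{1/4}$, and
\begin{itemize}
\item[(i)] $|u(z)|\le C\rho\exp\big(-\frac12(|z|-\rho-C\log\rho)_+^2\big)$ for all $z\in\bC$;
\item[(ii)] $|\tau(f)-\rho|\le C\log\rho$;
\item[(iii)] $C^{-1}R\min\{R,\rho\}\le N(R)\le CR\min\{R,\rho\}$ for all $R\ge C$.
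\end{itemize}
\end{theorem}

In words, the mean density of vortices in a disc of radius $R\geq\rho$ is of order $\rho/R$. The range $R\le\rho$ in (iii) is the easy and expected part; the content of the theorem lies outside the cloud. By (ii), neither the rate $1/2$ nor the leading term $\rho$ of the radius in (i) can be improved.

Our starting point is the work of Bastianoni, Cordero and Nicola \cite{BCN} on eigenfunctions of localization operators. Under the Bargmann transform, $v\mapsto\Pi(Vv)$ is the localization operator with Gaussian windows and symbol $V$, cf. \cite{Daubechies}. Thus \eqref{SW} is an eigenvalue problem with symbol $V=|u|^2$. The idea of \cite{BCN} is to insert the eigenfunction repeatedly into its own equation. At each step, multiplication by the symbol improves the decay and convolution with the reproducing kernel preserves the gain. In our setting the inequality behind \cite[Section 4]{BCN} is
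$$|\Pi(|u|^2u)|\le \pi^{-1}e^{-|\cdot|^2/2}\ast|u|^3 .$$
It turns a bound $e^{-c|z|^2}$ into one with $c$ replaced by $3c/(1+6c)$, so the iteration stops at $c=1/3$. We observe that the symbol $|u|^2$ may be replaced by any of its translates, at an explicit cost (Proposition \ref{conv}). The same iteration then reaches the optimal decay.

For the lower bounds we run the iteration backwards. If $f$ grows too slowly, the equation can be solved for $f^2$ in terms of $f$. A suitable norm of $f$ is then bounded by a multiple of its own square root, and this confines $u$ to a disc (Proposition \ref{reverse}). The argument is a quantitative form of the comparison of degrees used in \cite{ABN1,GGT} for solutions with finitely many zeros.

The paper is organized as follows. Section 2 collects facts on the Bargmann--Fock space, on sequences and on entire functions. Section 3 contains the convolution relation, the reverse estimate and the proof of Theorem \ref{A}. Section 4 deals with minimizers and proves Theorem \ref{B}. We end this introduction with a question which we do not settle. Our estimates suggest that $N(R)\sim\rho R$ for $R\ge\rho$ as $\rho\to\infty$, with zeros equidistributed in angle. We prove only an averaged upper bound with this constant (Corollary \ref{edge}).

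\section{Preliminaries}

\textbf{Notation.} We write $dA$ for Lebesgue measure, $\|\cdot\|_p$ for the norm of $L^p(\bC)$, $D(a,r)$ for a closed disc, $\partial=d/dz$ and $M(f,r)=\max_{D(0,r)}|f|$. The letters $C,c$ denote positive \emph{absolute} constants, which may change from line to line. The functions $u$ and $f$ are always related by $u=fe^{-|z|^2/2}$.

\subsection{The Bargmann--Fock space}
We refer to \cite{GGT,Zhu} for the basic theory. The functions $\varphi_k=(\pi k!)^{-1/2}z^ke^{-|z|^2/2}$, $k\ge0$, are an orthonormal basis of $\cE$, and $\|u\|_\infty\le\|u\|_2$ for $u\in\cE$. The magnetic translations are
$$T_af(z)=f(z+a)e^{-\bar az-|a|^2/2},\qquad T_au=(T_af)e^{-|z|^2/2},\qquad a\in\bC .$$
The function $T_au$ is $u(\cdot+a)$ times a factor of modulus one. Since $|T_zf|^p$ is subharmonic,
\begin{equation}\label{submean}
|u(z)|^p\le C\int_{D(z,1)}|u|^p\,dA,\qquad p=2,4 .
\end{equation}
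In particular, $u$ vanishes at infinity. For $u\in\cE$ we set
\begin{equation}\label{Gdef}
G_f(z)=e^{|z|^2/2}\,\Pi(|u|^2u)(z)=\frac1\pi\int_\bC e^{z\bar w-2|w|^2}\,\overline{f(w)}\,f(w)^2\,dA(w).
\end{equation}
Let $F(z)=f(z/2)^2$. The monomials are orthogonal for the weight $e^{-2|w|^2}$, and $\pi^{-1}\int|w|^{2j}e^{-2|w|^2}dA=j!/2^{j+1}$. Hence
\begin{equation}\label{Gcoef}
2G_f^{(k)}(0)=\sum_{\ell\ge0}\frac{\overline{f^{(\ell)}(0)}}{\ell!}F^{(k+\ell)}(0),\qquad
\|u\|_4^4=\frac\pi2\sum_{j\ge0}\frac{2^j}{j!}|F^{(j)}(0)|^2 .
\end{equation}
This form of the cubic term goes back to \cite{ABN1}.

Magnetic translations commute with $\Pi$ and with $u\mapsto|u|^2u$. Thus a stationary wave satisfies
\begin{equation}\label{translated}
\big(\lambda+\mu(z+a)(\partial+\bar a)\big)T_af=G_{T_af},\qquad a\in\bC .
\end{equation}
Also $(\lambda,\mu)\ne(0,0)$, because $\langle\Pi(|u|^2u),u\rangle=\|u\|_4^4>0$.

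\begin{lemma}\label{resolvent}
If $u$ is a stationary wave, then
\begin{equation}\label{fixed}
u(z)=c_*\varphi_{k_*}(z)+\int_{[0,2\pi)}\Pi(|u|^2u)(e^{i\theta}z)\,d\nu(\theta),
\end{equation}
where $|c_*|\le\|u\|_2$ and $\nu$ is a finite complex measure. If $\mu\neq0$, we can take for $k_*$ an integer $k\geq0$ minimizing $|\lambda+\mu k|$, and $\|\nu\|\le4/|\mu|$.
\end{lemma}
\begin{proof}
If $\mu=0$, take $c_*=k_*=0$ and $\nu=\lambda^{-1}\delta_0$. Otherwise $|\lambda+\mu k|\ge|\mu||k-k_*|/2$ for all $k\geq 0$. So $\sum_{k\geq0,\,k\ne k_*}(\lambda+\mu k)^{-1}e^{-ik\theta}$ has norm at most $4/|\mu|$ in $L^2(d\theta/2\pi)$. Take this function as the density of $\nu$ with respect to $d\theta/2\pi$, and compare Taylor coefficients.
\end{proof}

\subsection{Sequences}
For $s>0$ we use the Poisson weights
$$p_k=e^{-s^2}\frac{s^{2k}}{k!},\qquad q_j=e^{-2s^2}\frac{(2s^2)^j}{j!}=\sum_{k=0}^jp_kp_{j-k},\qquad k_0=\lfloor s^2\rfloor .$$
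We need the following properties.
\begin{itemize}
\item[(P1)] $p_k$ is non-decreasing for $k\le k_0$ and non-increasing for $k\ge k_0$.
\item[(P2)] $p_{k_0}\ge c/(1+s)$, by Chebyshev's inequality. If $k_0\ge1$, then $p_{k_0-1}\ge p_{k_0}/2$.
\item[(P3)] $\sum_j(1+j)^mt^j/j!\le C(1+t)^me^t$ for $t\ge0$ and $m=0,\dots,10$.
\end{itemize}
The next statement is an elementary quantitative case of Wiener's lemma.

\begin{lemma}\label{wiener}
Let $Q\ge2$ and $\Gamma(\theta)=\sum_{\ell\ge0}\gamma_\ell e^{-i\ell\theta}$. Assume that $\sum(1+\ell)^5|\gamma_\ell|\le Q$ and $|\Gamma|\ge1/Q$. If $(y_k)_{k\in\bZ}$ has finite support and $\eta_k=\sum_{\ell\ge0}\gamma_\ell y_{k+\ell}$, then
$$\sup_{k\in\bZ}\frac{|y_k|}{(1+|k|)^3}\le Q^C\sup_{k\in\bZ}\frac{|\eta_k|}{(1+|k|)^3}.$$
\end{lemma}
\begin{proof}
We have $\sum\eta_ke^{ik\theta}=\Gamma(\theta)\sum y_ke^{ik\theta}$. So $y=\beta\ast\eta$, where $\beta$ is the sequence of Fourier coefficients of $1/\Gamma$. Since $\|1/\Gamma\|_{C^5}\le Q^C$, we have $\sum(1+|m|)^3|\beta_m|\le Q^C$. The claim follows from $1+|k-m|\le(1+|k|)(1+|m|)$.
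\end{proof}

\subsection{Entire functions}
We recall Cartan's minimum modulus theorem, see \cite[Lecture 11]{Levin}.

\begin{theorem}\label{cartan}
Let $g$ be entire, $|g(0)|=1$, $r>0$ and $0<\eta\le1/2$. Then
$$\log|g(z)|\ge-C\log(1/\eta)\,\log M(g,2er)$$
for all $z\in D(0,r)$ outside a union of discs whose radii add up to at most $\eta r$.
\end{theorem}

We also use the following compactness theorem \cite[Theorem 4.1.9]{Hormander}. Let $v_j$ be subharmonic in a domain and locally uniformly bounded above. Either $v_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a subharmonic function $v$. Along such a subsequence,
\begin{equation}\label{hartogs}
\limsup_{j}\,\sup_K(v_j-\phi)\le\sup_K(v-\phi)
\end{equation}
for every compact set $K$ and every continuous $\phi$. As a consequence, a function of exponential type with few zeros grows slowly after a magnetic translation.

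\begin{lemma}\label{few}
Let $f_j$ be entire, $\sigma_j\ge1$ and $R_j/\sigma_j\to\infty$. Assume that
\begin{itemize}
\item[(a)] $\log|f_j(z)|\le\sigma_j|z|+o(\sigma_jR_j)$, uniformly in $z$;
\item[(b)] $\log|f_j(z_j)|\ge-o(\sigma_jR_j)$ at some points $z_j=o(R_j)$;
\item[(c)] $f_j$ has $o(\sigma_jR_j)$ zeros in $D(0,R_j)$.
\end{itemize}
Then there are a subsequence and $\alpha\in D(0,1)$ such that, for each $0<\theta\le1/4$ and all large $j$,
$$\log M(T_{\sigma_j\alpha}f_j,\theta R_j)\le17\theta^2\sigma_jR_j .$$
\end{lemma}
\begin{proof}
Put $v_j(z)=(\sigma_jR_j)^{-1}\log|f_j(R_jz)|$. By (a) and (b), a subsequence converges in $L^1_{loc}$ to a subharmonic function $v$ with $v(z)\le|z|$. By (c), $v$ is harmonic for $|z|<1$. By (b) and \eqref{hartogs} on small discs, $v(0)=0$.

Write $v=\re\sum_{k\ge1}b_kz^k$. Then $|b_1|\le1$, and $|b_k|\le2$ for all $k$ because $1-v$ is positive. With $\alpha=\overline{b_1}$ we get $v(z)-\re(\bar\alpha z)\le4|z|^2$ for $|z|\le1/2$. Let $a=\sigma_j\alpha$ and $|z|\le\theta R_j$. For large $j$ we have $|z+a|\le2\theta R_j$, and \eqref{hartogs} gives
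\begin{align*}
\log|T_af_j(z)|&=\log|f_j(z+a)|-\re\big(\bar a(z+a)\big)+\tfrac12|a|^2\\
&\le(16\theta^2+o(1))\sigma_jR_j+\tfrac12\sigma_j^2 .
\end{align*}
Since $\sigma_j^2=o(\sigma_jR_j)$, the claim follows.
\end{proof}

\section{Main Results}

We begin with the convolution relation. It is adapted to the rotation invariant norms
$$\|v\|_{(t)}=\sup_{z\in\bC}|v(z)|\,e^{t|z|-t^2/2},\qquad t\ge0 .$$

\begin{proposition}\label{conv}
For $u\in\cE$ and all $z,\zeta\in\bC$,
\begin{equation}\label{shift}
|\Pi(|u|^2u)(z)|\le\frac{e^{|\zeta|^2}}\pi\int_\bC e^{-|z-w|^2/2}\,|u(w+\zeta)|^2\,|u(w)|\,dA(w).
\end{equation}
Consequently,
\begin{equation}\label{doubling}
\|\Pi(|u|^2u)\|_{(2t)}\le2\|u\|_\infty\|u\|_{(t)}^2,\qquad t\ge0 .
\end{equation}
\end{proposition}
\begin{proof}
Fix $z$ and set
$$H(w,\zeta)=e^{(z-2\zeta)\bar w-2|w|^2}\,\overline{f(w)}\,f(w+\zeta)^2 .$$
We have $|f(w)|\le\|u\|_\infty e^{|w|^2/2}$. With Cauchy's estimates, this shows that $H$ and its first derivatives are $O(e^{-|w|^2/4})$, locally uniformly in $\zeta$. The function $H$ is holomorphic in $\zeta$, and $\partial_\zeta H=\partial_wH$, where $\partial_w$ is the Wirtinger derivative. Hence $\int H(w,\zeta)\,dA(w)$ does not depend on $\zeta$, and by \eqref{Gdef} it equals $\pi G_f(z)$. Now \eqref{shift} follows from the identity
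$$e^{-|z|^2/2}|H(w,\zeta)|=e^{|\zeta|^2-|z-w|^2/2}\,|u(w+\zeta)|^2\,|u(w)| .$$

For \eqref{doubling}, write $z=|z|\omega$ with $|\omega|=1$, and choose $\zeta=t\omega$. Since $|w+\zeta|\ge t+\re(\bar\omega w)$,
$$e^{|\zeta|^2}|u(w+\zeta)|^2\le\|u\|_{(t)}^2\,e^{-2t\re(\bar\omega w)} .$$
It remains to note that $\pi^{-1}\int e^{-|z-w|^2/2-2t\re(\bar\omega w)}dA(w)=2e^{-2t|z|+2t^2}$.
\end{proof}

\subsection{Decay of Stationary Waves}
Iterating \eqref{doubling} upgrades any exponential decay to the optimal one. We keep track of the constants for use in Section 4.

\begin{proposition}\label{boot}
Let $u$ be a stationary wave, with $k_*,\nu$ as in Lemma \ref{resolvent}. Assume that
$$|u(z)|\le Be^{-t_0(|z|-r_0)_+},\qquad z\in\bC,$$
where $t_0>0$, $r_0\ge\sqrt{k_*}$ and $B\ge1+\|u\|_2+2\|\nu\|\|u\|_\infty$. Then
$$|u(z)|\le Be^{-(|z|-\sigma)_+^2/2},\qquad\sigma=r_0+4t_0^{-1}\log B .$$
\end{proposition}
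\begin{proof}
From $r^k\le k^{k/2}e^{r\sqrt k-k}$ and $k!\ge(k/e)^k$ we get $\|\varphi_k\|_{(t)}\le e^{t\sqrt k}$. Set $m(t)=\max\{1,e^{-r_0t}\|u\|_{(t)}\}$. By assumption $m(t)\le B$ for $t\le t_0$. By \eqref{fixed} and \eqref{doubling}, $m(2t)\le Bm(t)^2$, that is,
$$Bm(2t)\le(Bm(t))^2 .$$
If $t>t_0$, write $t=2^jt_1$ with $t_0/2<t_1\le t_0$. Then $Bm(t)\le B^{2^{j+1}}\le B^{4t/t_0}$. Hence $\|u\|_{(t)}\le Be^{\sigma t}$ for all $t\ge0$, and we choose $t=(|z|-\sigma)_+$.
\end{proof}

\begin{theorem}\label{decay}
For every stationary wave there are $B,\sigma\ge1$ such that
\begin{equation}\label{gauss}
|u(z)|\le Be^{-(|z|-\sigma)_+^2/2},\qquad z\in\bC .
\end{equation}
Whenever \eqref{gauss} holds, we also have
\begin{equation}\label{type}
|T_af(z)|\le Be^{(\sigma+|a|)|z|},\qquad a,z\in\bC .
\end{equation}
In particular, $f$ is of exponential type.
\end{theorem}
\begin{proof}
By Proposition \ref{boot} it suffices to show that $e^{|z|}u$ is bounded. This is contained in \eqref{GGTbound}, but here is a short proof. For $T>0$ let $W(z)=e^{\min\{|z|,T\}}$, so that $W(z)\le e^{|z-w|}W(w)$. By \eqref{fixed} and \eqref{shift} with $\zeta=0$, for every $r>0$,
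$$\|Wu\|_\infty\le K+K\|W|u|^3\|_\infty\le K+Ke^r\|u\|_\infty^3+K\|Wu\|_\infty\sup_{|z|\ge r}|u(z)|^2,$$
with $K$ independent of $T$ and $r$. We fix $r$ so large that the last term can be absorbed, and let $T\to\infty$.

Finally, \eqref{type} follows from $|T_af(z)|=|u(z+a)|e^{|z|^2/2}$ and the inequality $r^2-(r-b)_+^2\le2br$, valid for $r,b\geq0$.
\end{proof}

In terms of the expansion $u=\sum c_k\varphi_k$, Theorem \ref{decay} says that $c_k=O(r^k/\sqrt{k!})$ for some $r<\infty$.

\subsection{The Reverse Estimate}
We now invert the localization operator on a circle $|z|=s$ where $u$ does not vanish. The result says that if $f$ grows more slowly than $e^{s|z|}$ at one large scale, then at all smaller scales $u$ is concentrated on $D(0,s)$. It is essential that the constant does not depend on that scale.

\begin{proposition}\label{reverse}
Let $u\in\cE$ satisfy $(\alpha_0+\alpha_1z+\alpha_2\partial+\alpha_3z\partial)f=G_f$, with $\alpha_i\in\bC$. Let $s>0$, $\kappa\ge1$ and $Q\ge2$ be such that
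\begin{equation}\label{hypQ}
\|u\|_2,\ |\alpha_i|,\ s,\ \frac1s\le Q,\qquad\min_{|z|=s}|u(z)|\ge\frac1Q,\qquad|f(z)|\le Qe^{\kappa s|z|}\ \ (z\in\bC).
\end{equation}
Put $L=600\kappa^3$ and $F(z)=f(z/2)^2$. Assume that, for some integer $n\ge2s^2+1$,
\begin{equation}\label{gap}
|F^{(j)}(0)|\le e^{-s^2}s^j,\qquad n<j\le Ln .
\end{equation}
Then, with an absolute constant $C$,
\begin{align}
|u(z)|&\le Q^C(1+|z|)^{3/2}e^{-(|z|-s)^2/2},&& s\le|z|\le n/s,\label{rev1}\\
|f^{(k)}(0)|&\le Q^C(1+k)^2s^k,&& s^2\le k\le n.\label{rev2}
\end{align}
\end{proposition}
\begin{proof}
We write $X\preceq X'$ if $X\le Q^CX'$. Define
$$x_k=e^{s^2/2}s^{-k}f^{(k)}(0),\qquad y_j=e^{s^2}s^{-j}F^{(j)}(0),\qquad\gamma_\ell=p_\ell\,\overline{x_\ell}.$$
Then $\sum\gamma_\ell e^{-i\ell\theta}=\overline{u(se^{i\theta})}$. By \eqref{Gcoef},
\begin{equation}\label{l2}
\sum_kp_k|x_k|^2=\frac1\pi\|u\|_2^2\le Q^2,\qquad\sum_jq_j|y_j|^2=\frac2\pi\|u\|_4^4\le Q^4,
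\end{equation}
and the equation becomes
\begin{equation}\label{seq}
\sum_{\ell\ge0}\gamma_\ell\,y_{k+\ell}=2\Big(\alpha_0x_k+\alpha_1\frac ks\,x_{k-1}+\alpha_2s\,x_{k+1}+\alpha_3k\,x_k\Big),\qquad k\ge0,
\end{equation}
where $x_{-1}=0$. By \eqref{l2}, (P3) and the Cauchy--Schwarz inequality,
\begin{equation}\label{gamma}
\sum_\ell(1+\ell)^5|\gamma_\ell|\preceq1 .
\end{equation}
Consider the finite quantity
$$Y=1+\max_{2k_0\le j\le n}\frac{|y_j|}{(1+j)^3}.$$
We shall prove that $Y\preceq Y^{1/2}$.

\emph{Step 1: the indices $j>n$.} For $n<j\le Ln$ we have $|y_j|\le1$, by \eqref{gap}. Cauchy's estimates and the last condition in \eqref{hypQ} give
$$|y_j|\le Q^2(e^2\kappa)^j\quad(j\ge s^2),\qquad|\gamma_\ell|\le Q(e\kappa s^2/\ell)^\ell\quad(\ell\ge1).$$
Let $j>Ln$. If $k\le n$, then $j-k\ge j/2\ge Ls^2$, and so
\begin{equation}\label{tail1}
|\gamma_{j-k}\,y_j|\le Q^3(e^5\kappa^3/L)^{j/2}\le Q^32^{-j}.
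\end{equation}
If $0\le t\le n+1$, then $(2t)^j/j!\le(4e/L)^j$, and so
\begin{equation}\label{tail2}
|y_j|\frac{(2t)^j}{j!}\le Q^2(4e^3\kappa/L)^j\le Q^22^{-j}.
\end{equation}

\emph{Step 2: taking the square root.} Let $t=s|z|$ and assume $s^2\le t\le n+1$. Then
$$e^{s^2}|f(z)|^2=e^{s^2}|F(2z)|\le\sum_{j\ge0}|y_j|\frac{(2t)^j}{j!}.$$
For $j<2k_0$ we have
$$\frac{(2t)^j}{j!}=q_je^{2s^2}\Big(\frac t{s^2}\Big)^j\le q_je^{2s^2}\Big(\frac t{s^2}\Big)^{2s^2}\le q_je^{2t}.$$
By \eqref{l2} these indices contribute at most $Q^2e^{2t}$. By (P3) the indices $2k_0\le j\le Ln$ contribute at most $CY(1+t)^3e^{2t}$. The others are covered by \eqref{tail2}. Therefore
\begin{equation}\label{fbound}
|f(z)|\preceq Y^{1/2}(1+s|z|)^{3/2}e^{s|z|-s^2/2},\qquad s\le|z|\le(n+1)/s .
\end{equation}
Cauchy's estimate on $|z|=k/s$ and Stirling's formula now give
\begin{equation}\label{xbound}
|x_k|\preceq Y^{1/2}(1+k)^2
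\end{equation}
for $s^2\le k\le n+1$. By \eqref{l2} and (P2) we also have $|x_{k_0}|+|x_{k_0-1}|\preceq1$. Hence
\begin{equation}\label{full}
\Big|\sum_{\ell\ge0}\gamma_\ell\,y_{k+\ell}\Big|\preceq Y^{1/2}(1+k)^3,\qquad k_0\le k\le n,
\end{equation}
by \eqref{seq}.

\emph{Step 3: inverting the convolution.} Let $y'_j=y_j$ for $2k_0\le j\le n$, and $y'_j=0$ for all other $j\in\bZ$. Put $\eta_k=\sum_{\ell\ge0}\gamma_\ell\,y'_{k+\ell}$ for $k\in\bZ$. We claim that
\begin{equation}\label{eta}
|\eta_k|\preceq Y^{1/2}(1+|k|)^3,\qquad k\in\bZ .
\end{equation}
For $k>n$ we have $\eta_k=0$. For $k\le n$, let $I_k$ be the set of those $\ell\ge0$ for which $j=k+\ell$ satisfies
$$j\ge2k_0\quad\mbox{if }k<k_0,\qquad\qquad j<2k_0\quad\mbox{if }k\ge k_0 .$$
In the first case $\ell>j-k_0\ge k_0$, and in the second $\ell\le j-k_0<k_0$. In both cases (P1) gives $p_\ell\le p_{j-k_0}$, whence $q_j\ge p_{k_0}p_{j-k_0}\ge p_{k_0}p_\ell$. By \eqref{l2} and (P2),
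\begin{equation}\label{cross}
\sum_{\ell\in I_k}|\gamma_\ell\,y_{k+\ell}|\le p_{k_0}^{-1/2}\sum_{\ell\in I_k}\big(p_\ell^{1/2}|x_\ell|\big)\big(q_{k+\ell}^{1/2}|y_{k+\ell}|\big)\preceq1 .
\end{equation}
This proves \eqref{eta} for $k<k_0$. For $k_0\le k\le n$, the number $\eta_k$ is obtained from the sum in \eqref{full} by removing the terms with $\ell\in I_k$ and those with $k+\ell>n$. The former are bounded by \eqref{cross}. The latter add up to $\preceq1$, by \eqref{gap}, \eqref{gamma} and \eqref{tail1}. So \eqref{eta} holds.

Lemma \ref{wiener}, with a power of $Q$ in place of $Q$, now yields $Y\preceq Y^{1/2}$. Thus $Y\preceq1$, and \eqref{rev1}, \eqref{rev2} follow from \eqref{fbound}, \eqref{xbound}.
\end{proof}

Condition \eqref{gap} will be checked in one of two ways.

\begin{lemma}\label{check}
Let $f$ be entire, $F(z)=f(z/2)^2$, $s>0$ and $L\ge1$.
\begin{itemize}
\item[(i)] If $\tau(f)<s$, then \eqref{gap} holds for all large $n$.
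\item[(ii)] If $r\ge3L(s+1/s)$ and $\log M(f,r)\le sr/(6L)$, then $n=\lfloor sr/L\rfloor$ satisfies $n\ge2s^2+1$ and \eqref{gap}.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from $\limsup_j|F^{(j)}(0)|^{1/j}=\tau(F)=\tau(f)$. In (ii) we have $sr/L\ge3s^2+3$. If $n<j\le Ln$, then $sr/L<j\le sr$. Since $\log2>2/3$,
$$|F^{(j)}(0)|\le\frac{j!}{(2r)^j}M(f,r)^2\le s^j2^{-j}e^{sr/(3L)}\le s^je^{-sr/(3L)}\le s^je^{-s^2}.$$
This completes the proof.
\end{proof}

\subsection{Zeros of Stationary Waves}
The next result, together with Theorem \ref{decay}, proves Theorem \ref{A}.

\begin{theorem}\label{zeros}
Every stationary wave satisfies $N(R)=O(R)$ as $R\to\infty$. If $\liminf_{R\to\infty}N(R)/R=0$, then $f(z)=P(z)e^{bz}$ for some polynomial $P$ and some $b\in\bC$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{decay} and Jensen's formula. Assume that $N(R_j)=o(R_j)$ with $R_j\to\infty$. We apply Lemma \ref{few} with $f_j=f$ and $\sigma_j=\sigma$, where $\sigma$ is as in \eqref{gauss}. Since $\theta$ is arbitrary, we find $a\in\bC$ such that $g=T_af$ satisfies
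\begin{equation}\label{slow}
\liminf_{r\to\infty}\frac{\log M(g,r)}r=0 .
\end{equation}
Let $m\ge0$ be the order of vanishing of $g$ at the origin. By \eqref{translated} and \eqref{type}, for all small $s>0$ the function $T_au$ satisfies \eqref{hypQ} with $Q=s^{-m-1}$ and $\kappa=(\sigma+|a|)/s$. For each such $s$, \eqref{slow} and Lemma \ref{check}(ii) give \eqref{gap} for arbitrarily large $n$. Hence \eqref{rev2} yields
$$|g^{(k)}(0)|\le(1+k)^2s^{k-C(m+1)},\qquad k\ge1 .$$
Letting $s\to0$, we obtain $g^{(k)}(0)=0$ for $k>C(m+1)$. So $g$ is a polynomial, and $f=T_{-a}g$ has the stated form.
\end{proof}

\section{Minimizers of the Energy}

This section is devoted to the proof of Theorem \ref{B}. By a \emph{local minimizer} we mean a non-zero $u\in\cE$, with $zu\in L^2$, which minimizes $E$ among the elements of $\cE$ of the same mass that are close to $u$ in the norm $\|(1+|z|)\,\cdot\|_2$. Global minimizers exist for every mass \cite{ABN1,GGT}.

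For $u=\sum c_k\varphi_k$ we have $\|zu\|_2^2=\sum(k+1)|c_k|^2$. If we call the Lagrange multiplier $\rho^2+1$, the Euler--Lagrange equation is
\begin{equation}\label{EL}
\Lambda u+\Pi(|u|^2u)=\rho^2u .
\end{equation}
Pairing with $u$ shows that indeed $\rho^2>0$. From now on $u$ is a local minimizer. Minimality enters only through \eqref{EL} and the next lemma, which says that the cloud has no holes.

\begin{lemma}\label{second}
Let $\chi=|\varphi_0|^2+|\varphi_1|^2$. Then
\begin{equation}\label{nohole}
2(\chi\ast|u|^2)(a)\ge\rho^2-(|a|+2)^2,\qquad a\in\bC .
\end{equation}
Moreover $\mass\le C(1+\rho)^4$, and $\mass\ge c\rho^4$ if $\rho\ge8$.
\end{lemma}
\begin{proof}
Choose a unit vector $v$ in the span of $T_{-a}\varphi_0$ and $T_{-a}\varphi_1$ with $\langle v,u\rangle=0$. Then $|v|^2\le\chi(\cdot-a)$ and $\|zv\|_2\le|a|+2$. Put $P=\rho^2+1$. The functional $E-P\|\cdot\|_2^2$ has zero differential at $u$. Its second order term along the curve $\varepsilon\mapsto(1-\varepsilon^2/\mass)^{1/2}u+\varepsilon v$, which has constant mass, must be non-negative:
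$$\int\Big((|z|^2-P)|v|^2+2|u|^2|v|^2+\re(\bar u^2v^2)\Big)dA\ge0 .$$
Adding the same inequality for $iv$ gives \eqref{nohole}.

Integrating \eqref{nohole} over $|a|\le\rho/2$ gives the lower bound for $\mass$. For the upper bound, \eqref{EL} yields $\|zu\|_2^2+\|u\|_4^4=P\mass$. Hence
$$P\mass=\int\big((2P-|z|^2)|u|^2-|u|^4\big)\,dA\le\frac14\int(2P-|z|^2)_+^2\,dA\le CP^3 ,$$
as desired.
\end{proof}

Thus $\rho$ is comparable to $\mass^{1/4}$ when $\mass$ is large. In the rest of the section $\rho$ exceeds a sufficiently large absolute constant.

\subsection{Decay outside the cloud}
The initial decay needed in Proposition \ref{boot} comes from a weighted estimate in the manner of Agmon \cite{Agmon}.

\begin{proposition}\label{upper}
There is $\sigma\in[\rho,\rho+C\log\rho]$ such that
$$|u(z)|\le C\rho\,e^{-(|z|-\sigma)_+^2/2},\qquad z\in\bC .$$
\end{proposition}
\begin{proof}
Let $W=e^\omega$, where $\omega$ is real and Lipschitz with constant $\varepsilon\le1$. By Theorem \ref{decay}, all the integrals below converge. Since $\re(zf'\bar f)=\frac12z\cdot\nabla|f|^2$, an integration by parts gives
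$$\re\int\Lambda u\,\bar u\,W\,dA=\int\Big(|z|^2-1-\frac12z\cdot\nabla\omega\Big)|u|^2W\,dA .$$
Next, $|W(z)-W(w)|\le\varepsilon|z-w|e^{|z-w|}W(z)^{3/4}W(w)^{1/4}$. By \eqref{Pi} and $\Pi u=u$,
$$|\Pi(Wu)-Wu|\le\varepsilon W^{3/4}\big(K\ast(W^{1/4}|u|)\big),\qquad K(z)=\pi^{-1}|z|e^{|z|-|z|^2/2}.$$
The inequalities of H\"older and Young then show that
$$\re\int\Pi(|u|^2u)\,\bar u\,W\,dA=\re\int|u|^2u\,\overline{\Pi(Wu)}\,dA\ge(1-\varepsilon\|K\|_1)\int|u|^4W\,dA .$$
Fix $\varepsilon=\min\{1,(2\|K\|_1)^{-1}\}$. Pairing \eqref{EL} with $Wu$, we obtain
\begin{equation}\label{agmon}
\frac12\int|u|^4W\,dA+\int(|z|^2-|z|-1-\rho^2)|u|^2W\,dA\le0 .
\end{equation}
The factor in parentheses is at least $-\rho^2-2$ everywhere, and at least $1$ for $|z|\ge\rho+2$.

First take $\omega=-\varepsilon|z-z_0|$. Then \eqref{agmon} and the Cauchy--Schwarz inequality give $\int|u|^4W\,dA\le C\rho^4$. Since $z_0$ is arbitrary, \eqref{submean} yields
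\begin{equation}\label{sup}
\|u\|_\infty\le C\rho .
\end{equation}
Next take $\omega=\varepsilon(|z|-\rho)_+$. Then \eqref{agmon} gives $\int|u|^2W\,dA\le C\rho^2\mass\le C\rho^6$, and \eqref{submean} yields
$$|u(z)|\le C\rho^3e^{-\varepsilon(|z|-\rho)_+/2}.$$
In Lemma \ref{resolvent} we have $\sqrt{k_*}\le\rho+1$ and $\|\nu\|\le4$. So Proposition \ref{boot} applies with $r_0=\rho+1$, $t_0=\varepsilon/2$ and $B=C\rho^3$. This proves the claim with $C\rho^3$ in place of $C\rho$. To remove the factor $\rho^2$, we increase $\sigma$ by $2\sqrt{\log\rho}$ and use \eqref{sup} for $|z|\le\sigma$.
\end{proof}

This proves Theorem \ref{B}(i). In what follows $\sigma$ is the number given by Proposition \ref{upper}, so that \eqref{type} holds with $B=C\rho$.

\subsection{Lower bounds inside the cloud}
Set $d_1=3\sqrt{\log\rho}$.

\begin{lemma}\label{inside}
There is an absolute constant $d_0\ge1$ such that the following hold.
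\begin{itemize}
\item[(i)] If $|a|\le\rho/2$, then $D(a,d_0)$ contains a point where $|u|\ge\rho/4$. If $|a|\le\rho$, then $D(a,d_1)$ contains a point where $|u|\ge1$.
\item[(ii)] $|N(R)-R^2|\le CR$ for $d_0\le R\le\rho/2$, and $|N(R)-R^2|\le CRd_1$ for $d_1\le R\le\rho$.
\item[(iii)] If $1\le s_0\le\rho-1$, there is $s\in[s_0,s_0+1]$ such that $|u|\ge e^{-C\log^2\rho}$ on the circle $|z|=s$.
\item[(iv)] If $|a|\le\sigma$ and $t\ge\log^2\rho$, there is $s\in[t,2t]$ such that $|u|\ge e^{-Ct^2}$ on the circle $|z-a|=s$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{nohole} and \eqref{sup}, for every $r>0$,
$$\rho^2-(|a|+2)^2\le4\max_{D(a,r)}|u|^2+C\rho^2e^{-r^2/2}.$$
For $|a|\le\rho/2$ the left-hand side is at least $7\rho^2/16$, and we take for $r=d_0$ a large constant. For $|a|\le\rho-3$ it is at least $\rho$, and we take $r=2\sqrt{\log\rho}$. Since $r+3\le d_1$, the second claim follows.

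(ii) Let $U=\log(|u|/\|u\|_\infty)\le0$. Let $d=d_0$ or $d=d_1$, according to the case, and let $|a|=R$. By (i) and \eqref{sup} there is $z_0\in D(a,d)$ with $U(z_0)\ge-Cd^2$. Since $U+|z-z_0|^2/2$ is subharmonic,
$$\int_{D(a,d)}|U|\,dA\le\int_{D(z_0,2d)}|U|\,dA\le Cd^4 .$$
The annulus $\big||z|-R\big|\le d/2$ is covered by at most $CR/d$ such discs $D(a,d)$. Take a smooth $0\leq\psi\leq1$ which equals the indicator function of $D(0,R)$ off this annulus and satisfies $|\Delta\psi|\le Cd^{-2}$. Counting zeros with multiplicity, we get
$$\sum_{u(z)=0}\psi(z)=\frac1\pi\int\psi\,dA+\frac1{2\pi}\int U\Delta\psi\,dA=R^2+O(Rd).$$
We apply this to a minorant and to a majorant of the indicator function.

For (iii) and (iv), let $|u(z_0)|\ge1$ and $r\ge d_1$. By \eqref{sup}, the function $g=T_{z_0}f/T_{z_0}f(0)$ satisfies $\log M(g,2er)\le Cr^2$. Theorem \ref{cartan} gives
\begin{equation}\label{minmod}
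\log|u|\ge-Cr^2\log(1/\eta)\quad\mbox{on }D(z_0,r),
\end{equation}
outside discs whose radii add up to at most $\eta r$.

(iii) By (i), the annulus $s_0\le|z|\le s_0+1$ is covered by at most $C\rho$ discs $D(z_0,3d_1)$ with $|u(z_0)|\ge1$. We use \eqref{minmod} with $\eta=\rho^{-2}$ on each of them. The diameters of all the exceptional discs add up to at most $Cd_1/\rho<1$. So some circle $|z|=s$ in the annulus avoids them.

(iv) By (i) there is $z_0$ with $|u(z_0)|\ge1$ and $|z_0-a|\le\sigma-\rho+d_1\le t$. We use \eqref{minmod} with $r=3t$ and $\eta=1/10$. The diameters of the exceptional discs add up to less than $t$, and we conclude in the same way.
\end{proof}

\subsection{The type and the invisible vortices}
If the type or the number of zeros were too small, Proposition \ref{reverse} would confine $u$ to a disc which misses part of the cloud. Lemma \ref{inside} excludes this.

\begin{proof}[Proof of Theorem \ref{B}(ii)]
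By Proposition \ref{upper}, $\tau(f)\le\sigma\le\rho+C\log\rho$. Suppose that $\tau(f)<s_0=\rho-C_1\log\rho$, where $C_1$ is a constant to be chosen. Take $s$ from Lemma \ref{inside}(iii). For large $\rho$, condition \eqref{hypQ} holds with $\kappa=2$ and $Q=e^{C\log^2\rho}$, where $C$ does not depend on $C_1$. By Lemma \ref{check}(i), the estimate \eqref{rev1} holds for all $|z|\ge s$.

By Lemma \ref{inside}(i) there is a point $z$ with $\big||z|-\rho\big|\le d_1$ and $|u(z)|\ge1$. At this point \eqref{rev1} gives
$$1\le\exp\Big(C\log^2\rho-\frac12(C_1\log\rho-1-d_1)^2\Big).$$
This is false if $C_1$ is a large absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(iii)]
For $C\le R\le\rho$ the claim follows from Lemma \ref{inside}(ii). Let $R\ge\rho$. By Lemma \ref{inside}(i) there is $z_0\in D(0,d_0)$ with $|f(z_0)|\ge1$. Jensen's formula on $D(z_0,4R)$ and \eqref{type} give
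$$N(R)\log2\le\log M(f,5R)\le C\rho R .$$

Suppose that the lower bound fails. Then there are local minimizers $u_j$, with $\rho_j\to\infty$, and radii $R_j\ge\rho_j$ such that $N_j(R_j)=o(\rho_jR_j)$. Since $N_j(\rho_j)\ge\rho_j^2/2$, necessarily $R_j/\rho_j\to\infty$. Also $\sigma_j/\rho_j\to1$. So Lemma \ref{few} applies, with the points $z_0$ above in condition (b). We pass to the subsequence it provides and set $a_j=\sigma_j\alpha$.

Fix $0<\delta<1/8$, and put $\kappa=3/\delta$ and $L=600\kappa^3$. Fix also $\theta\in(0,1/4]$ with $34\theta\le\delta/(6L)$. In what follows $j$ is large, depending on $\delta$ and $\theta$.

Lemma \ref{inside}(iv), with $a=a_j$ and $t=\delta\rho_j$, provides a radius $s_j\in[\delta\rho_j,2\delta\rho_j]$. By \eqref{translated} and \eqref{type}, the function $T_{a_j}u_j$ satisfies \eqref{hypQ} with $s=s_j$, with the above $\kappa$, and with
$$Q=e^{C\delta^2\rho_j^2}.$$
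Indeed $\sigma_j+|a_j|\le3\rho_j\le\kappa s_j$, the lower bound on the circle is that of Lemma \ref{inside}(iv), and the other quantities in \eqref{hypQ} grow at most polynomially in $\rho_j$. For $r_j=\theta R_j$, Lemma \ref{few} gives
$$\log M(T_{a_j}f_j,r_j)\le17\theta\sigma_jr_j\le34\theta\rho_jr_j\le\frac{s_jr_j}{6L}.$$
Since $r_j/\rho_j\to\infty$, Lemma \ref{check}(ii) yields \eqref{gap} with an integer $n$ such that $n/s_j\ge3\rho_j$. By \eqref{rev1} and $s_j\le\rho_j/4$,
\begin{equation}\label{confined}
|u_j(z)|\le(1+3\rho_j)^{3/2}e^{(C\delta^2-1/8)\rho_j^2}\qquad\mbox{for }\tfrac34\rho_j\le|z-a_j|\le3\rho_j .
\end{equation}

The constant $C$ is absolute, so we may choose $\delta$ with $C\delta^2\le1/16$. Then the right-hand side of \eqref{confined} tends to zero. Now apply Lemma \ref{inside}(i) at a point of the circle $|z|=\rho_j$ farthest from $a_j$. It gives a point in the region of \eqref{confined} where $|u_j|\ge1$, a contradiction.
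\end{proof}

We finish with the averaged upper bound announced in the introduction.

\begin{corollary}\label{edge}
Under the assumptions of Theorem \ref{B}, for all $R\ge\rho$,
$$\int_\rho^R\big(N(t)-\rho t\big)\frac{dt}t\le C\rho+C(R-\rho)\log\rho .$$
\end{corollary}
\begin{proof}
Let $I(r)$ be the mean of $\log|f|$ on $|z|=r$. It is non-decreasing, and $\int_\rho^RN(t)\,dt/t=I(R)-I(\rho)$ by Jensen's formula. Lemma \ref{inside}(iii) with $s_0=\rho-1$ gives $I(\rho)\ge\rho^2/2-C\rho$. Proposition \ref{upper} gives
$$I(R)\le\log(C\rho)+\frac{R^2-(R-\sigma)_+^2}2\le\log(C\rho)+\frac{\rho^2}2+\sigma(R-\rho).$$
The claim follows from $\sigma\le\rho+C\log\rho$.
\end{proof}

If the law $N(t)=t^2$ continued outside the cloud, the left-hand side in Corollary \ref{edge} would equal $(R-\rho)^2/2$. Hence the density of the Abrikosov lattice cannot persist beyond a distance $C\sqrt\rho$ from the edge.

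\end{document}
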